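\documentclass[a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\setenumerate{label=\normalfont{(\alph*)},itemsep=3pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\hX}{\widehat{\mathcal X}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Dfn}[1]{\emph{\bfseries #1}}

\title{Local limit theorems for inversions in arbitrary sets of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

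\begin{abstract}
We count the inversions of a random element of a finite Weyl group that lie in an arbitrary set of roots. We prove that every limit theorem for this statistic, Gaussian or not, holds in total variation. It is moreover a uniform local limit theorem unless the limit is a sum of at most two uniform variables, where this can fail. We also obtain an optimal anticoncentration inequality and describe the form of all limit laws. As an application, we find the asymptotics of the Betti numbers of regular semisimple Hessenberg varieties near the middle degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be an oriented graph on $\{1,\dots,n\}$. The \Dfn{graphical inversion number} of a permutation $w$, introduced by Foata and Zeilberger~\cite{FZ}, is
\[
\operatorname{inv}_D(w)=\big|\{\,i\to j \text{ in } D \mid w(i)>w(j)\,\}\big|.
\]
A directed path gives the number of descents, a transitive tournament gives the number of inversions, and a complete bipartite graph gives the Mann--Whitney statistic. For a uniformly random $w$ there are two basic questions. What is the limit law of $\operatorname{inv}_D$? Does this law predict the number of permutations with each individual value, that is, is there a \Dfn{local limit theorem}?

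\medskip

The first question has been answered for many particular graphs. The limit is Gaussian for descents and inversions~\cite{Be}, for inversions of bounded or growing distance~\cite{Bo,Pi}, and for rooted trees under a degree condition~\cite{GP}. It is uniform for a star, and Even-Zohar~\cite{EZ} found a law with exponential tails for the clockwise tournament. Local limit theorems were obtained for descents and inversions~\cite{Be} and for families of complete multipartite graphs~\cite{Ta,CJZ}, where explicit generating functions are available. In general they do not follow from convergence in distribution: Sah and Sawhney~\cite{SS} show that natural polynomial statistics may be asymptotically normal and still oscillate locally.

\medskip

In a finite Weyl group, the graph is replaced by a set $\Psi$ of roots. Kahle and Stump~\cite{KS} study central and local limit theorems for the simple roots and for all positive roots. Meier and Stump~\cite{MS} prove central limit theorems for antichains in the root poset and for the roots up to a given height, see also~\cite{Do}. They note that some sets have no central limit and ask what happens for order ideals.

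\medskip

In this paper we treat all sets $\Psi$ in all finite Weyl groups. We show that
\begin{itemize}
\item every limit theorem is local, in total variation without exception and uniformly with a small family of possible exceptions,
\item no value has probability larger than $C|\Psi|^{-1/2}$, for an absolute constant $C$, and
\item every limit law is built in an explicit way from uniform variables, a Gaussian variable and Brownian bridges.
\end{itemize}
The first two statements rest on bounds for the characteristic function that hold at all frequencies and require no regularity of $\Psi$. To our knowledge they are new already for the symmetric group.

\medskip

Section~\ref{sec:main} contains the definitions and the results. In Section~\ref{sec:random} we write the statistic as a sum with independent signs and decompose it into independent blocks. Section~\ref{sec:local} bounds the characteristic function and proves the local limit theorem. Section~\ref{sec:laws} describes the limit laws, and the appendix treats order ideals.

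\section{Main results}\label{sec:main}

\subsection{Finite root systems}

Let $\Phi=\Phi^+\cup\Phi^-$ be a finite reduced crystallographic root system, possibly reducible, with Weyl group $W$. We call $\Psi\subseteq\Phi$ \Dfn{oriented} if $\Psi\cap(-\Psi)=\emptyset$. Every set of positive roots is oriented. For $w\in W$ uniformly random, put
\[
\X_\Psi=\big|\{\beta\in\Psi\mid w(\beta)\in\Phi^-\}\big|.
\]
Multiplication by the longest element shows that $\X_\Psi$ is symmetric about $|\Psi|/2$. We write
\[
\sigma^2=\V[\X_\Psi],\qquad \hX_\Psi=(\X_\Psi-|\Psi|/2)/\sigma,\qquad \phi_\Psi(t)=\big|\E\, e^{\ii t\X_\Psi}\big|.
\]

We realize the components of classical type on disjoint sets of coordinates of one Euclidean space, with positive roots among $e_i$ and $e_j\pm e_i$ for $i<j$. In type $C$ we replace $2e_i$ by $e_i$, which does not change $\X_\Psi$. Then $\Psi=\Psi_1\cup\Psi_2\cup\Psi_{\rm ex}$, where $\Psi_1$ consists of roots $\pm e_i$, $\Psi_2$ of roots $\pm e_i\pm e_j$, and $\Psi_{\rm ex}$ lies in the exceptional components. Set
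\[
m=|\Psi_2|,\qquad \rho=\sum_{\beta\in\Psi_2}\beta,\qquad
M_{ij}=\sum_{\substack{\beta\in\Psi_2\\ \operatorname{supp}\beta=\{i,j\}}}\beta_i\quad(i\neq j),\qquad M_{ii}=0.
\]
The \Dfn{degree} $\delta_i$ is the number of roots in $\Psi_2$ whose support contains $i$, and $\delta=\max_i\delta_i$. We write $|\rho|$ and $|\rho|_\infty$ for the Euclidean and the maximum norm, and $\|M\|$ for the operator norm. Two roots of $\Psi_2$ with the same support are orthogonal, and so
\begin{equation}\label{eq:M}
\rho_i=\sum_jM_{ij},\qquad \sum_j(M_{ij}^2+M_{ji}^2)=2\delta_i,\qquad |\rho|_\infty\le\delta,\qquad \|M\|\le\delta .
\end{equation}
The last bound holds because the $i$-th row and column have $\ell^1$-norm at most $\delta_i$.

An \Dfn{oriented graph} is an oriented set of roots of the form $e_i-e_j$. In this case $M$ is the signed adjacency matrix and $\rho_i$ is the difference between in-degree and out-degree.

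We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ that depends only on the parameters shown as subscripts, and $f\asymp g$ if $f\lesssim g\lesssim f$. Proposition~\ref{prop:signed} shows that $\sigma^2\asymp|\Psi|+|\rho|^2$. For a sequence $\Psi_n$ the underlying root systems are arbitrary, and we often omit the index $n$.

\subsection{Main results}

The sequence $\hX_{\Psi_n}$ is always tight, so the following theorem applies to a subsequence of any sequence of growing sets.

\begin{theorem}\label{thm:local}
Let $\Psi_n$ be oriented sets with $|\Psi_n|\to\infty$, and suppose that $\hX_{\Psi_n}$ converges in distribution to $Z$. Put $x_{n,k}=(k-|\Psi_n|/2)/\sigma_n$.
\begin{enumerate}
\item The variable $Z$ has a square integrable density $f$, and
\[
\sum_{k\in\mathbb Z}\Big|\,\PP[\X_{\Psi_n}=k]-\PP\big[|Z-x_{n,k}|<\tfrac1{2\sigma_n}\big]\Big|\longrightarrow0 .
\]
\item Suppose that $Z$ is not distributed as $aU+a'U'$ with $a,a'\in\mathbb R$ and $U,U'$ independent and uniform on $[-1,1]$. Then $f$ can be chosen continuous, and
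\[
\sup_{k\in\mathbb Z}\big|\sigma_n\,\PP[\X_{\Psi_n}=k]-f(x_{n,k})\big|\longrightarrow0 .
\]
\end{enumerate}
\end{theorem}

In particular, for these statistics the central limit theorem and the local central limit theorem are equivalent. This applies to all central limit theorems in~\cite{Bo,Pi,MS}. In part~(b), exceptions occur both with one and with two uniform summands.

\begin{example}
In type $D_n$, let $\Psi=\{e_n\pm e_i\mid i<n\}$. Each of the values $0,\dots,2n-2$ has probability $1/(2n)$, except for $n-1$, which has probability $1/n$. The limit is uniform.

In type $A_{n-1}$, let $\Psi=\{e_j-e_1,\ e_n-e_j\mid 1<j<n\}$. Then $|\X_\Psi-(n-2)|$ is the number of entries of the permutation with value between the first and the last entry. Hence
\[
\PP[\X_\Psi=n-2]=\frac2n,\qquad \PP[\X_\Psi=n-2\pm k]=\frac{n-1-k}{n(n-1)}\quad(1\le k\le n-2).
\]
The limit is triangular. In both examples the central value is twice as likely as the limit predicts.
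\end{example}

Theorem~\ref{thm:local} follows from bounds that hold for every single set $\Psi$. Let $\tau^2=|\Psi|+|\rho'|^2$, where $\rho'$ is obtained from $\rho$ by setting its two coordinates of largest absolute value to zero.

\begin{theorem}\label{thm:fourier}
For every nonempty oriented set $\Psi$ and $0<t\le\pi$, we have
\begin{enumerate}
\item $\phi_\Psi(t)\lesssim(t^2|\Psi|)^{-4/5}$,
\item $\phi_\Psi(t)\lesssim(t\sigma)^{-0.59}$,
\item $\phi_\Psi(t)\lesssim(t\tau)^{-1.01}$,
\item $\phi_\Psi(t)\lesssim_{\eta,R}(t\sigma)^{-R}$ for every $R\ge1$, provided that $\delta\le\sigma^{1-\eta}$ with $0<\eta<1$.
\end{enumerate}
\end{theorem}

The exponents are not optimized. What matters is that the bound in (b) is square integrable at infinity and that the bound in (c) is integrable.

\begin{corollary}\label{cor:anti}
For every nonempty oriented set $\Psi$,
\[
\max_k\PP[\X_\Psi=k]\lesssim\frac1\tau\le\frac1{\sqrt{|\Psi|}}\qquad\text{and}\qquad\sum_k\PP[\X_\Psi=k]^2\asymp\frac1\sigma .
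\]
\end{corollary}

This is an inequality of Littlewood--Offord type. The order $|\Psi|^{-1/2}$ is optimal: by Chebyshev's inequality it is attained whenever $|\rho|^2\lesssim|\Psi|$, which includes sets of quadratic size in the rank.

\begin{example}
The writhe of a permutation is an affine function of $\X_\Psi$ for the clockwise tournament. Theorem~\ref{thm:local}(b) turns the non-Gaussian limit theorem of~\cite{EZ} into a uniform local limit theorem. The linking number of a random link with $2l$ and $2r$ petals in the Petaluma model is, up to sign and translation, $\X_\Psi$ for an orientation of $K_{2l,2r}$ with $\rho=0$, see~\cite{EZ}. Its point probabilities were studied in~\cite{EHLN}. By Corollary~\ref{cor:anti}, the largest one has order exactly $(lr)^{-1/2}$.
\end{example}

We next describe the limits $Z$. A \Dfn{family of bridges} is a countable family $(B_\alpha)$ of continuous, centered, jointly Gaussian processes on $[0,1]$ with
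\[
\E[B_\alpha(x)B_{\alpha'}(x')]=\Sigma_{\alpha\alpha'}\big(\min\{x,x'\}-xx'\big),\qquad\sum_\alpha\Sigma_{\alpha\alpha}<\infty .
\]
Let $T_1,T_2,\dots$ be uniform on $[0,1]$, let $\eps_1,\eps_2,\dots$ be uniform signs, and let $N$ be standard Gaussian, all independent. Put $\chi_j(x)=\one[T_j<x]-x$.

\begin{theorem}\label{thm:laws}
Let $\Psi_n$ be oriented sets with $|\Psi_n|\to\infty$. Every subsequential limit of $\hX_{\Psi_n}$ has the law of
\begin{equation}\label{eq:Z}
Z=\sum_{j\ge1}\eps_j\big(a_jT_j+B_j(T_j)\big)+N\sqrt V,\qquad
V=b^2+\sum_{k\ge1}\int_0^1\Big(p_k+p'_kx+\sum_{j\ge1}r_{kj}\chi_j(x)+B'_k(x)\Big)^2dx .
\end{equation}
Here $b\ge0$, the arrays $(a_j),(p_k),(p'_k),(r_{kj})$ are deterministic and square summable, and the $B_j$ and $B'_k$ together form a family of bridges independent of all $T_j$, $\eps_j$ and $N$.
\end{theorem}

The parameters are limits of explicit quantities formed from $\Psi_n$. For instance, the $a_j$ are limits of coordinates of $\rho/2\sigma$. The theorem gives criteria for asymptotic normality, and hence for the local central limit theorem. The first is a fourth moment theorem in the spirit of~\cite{dJ,NP,BDMM}.

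\begin{corollary}\label{cor:normal}
Let $|\Psi_n|\to\infty$ and $|\rho|_\infty=o(\sigma)$.
\begin{enumerate}
\item The sequence $\X_{\Psi_n}$ is asymptotically normal if and only if $\E[\hX_{\Psi_n}^4]\to3$.
\item If also $\delta=o(\sigma^2)$, it is asymptotically normal if and only if $\|M\|=o(\sigma)$.
\end{enumerate}
By~\eqref{eq:M}, all these conditions hold if $\delta=o(\sigma)$.
\end{corollary}

\begin{example}
Take two sets $A,B$ of $n$ vertices and all arcs from $A$ to $B$. Give each vertex of $A$ its own $n$ incoming leaves and each vertex of $B$ its own $n$ outgoing leaves. The graph is acyclic, so it is a set of positive roots. Here $\sigma\asymp n$, $|\rho|_\infty=1$, $\delta=2n$ and $\|M\|\ge n$. Thus there is no central limit, although each vertex meets a vanishing fraction of the arcs.
\end{example}

Our last result concerns the order ideals $\Psi\subseteq\Phi^+$ from the question in~\cite{MS}. By~\cite{DPS}, the regular semisimple Hessenberg variety of such an ideal is smooth and projective of dimension $|\Psi|$, and its even Betti numbers are $b_{2k}=|W|\cdot\PP[\X_\Psi=k]$.

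\begin{corollary}\label{cor:betti}
Let $\Psi_n$ be order ideals with $|\Psi_n|\to\infty$. Then
\[
b_{2k}=\frac{|W|}{\sigma\sqrt{2\pi}}\Big(e^{-x_{n,k}^2/2}+o(1)\Big)\qquad\text{and}\qquad
\frac{b_{2k-2}\,b_{2k+2}}{b_{2k}^2}=1-\frac{1+o(1)}{\sigma^2}.
\]
The first formula is uniform in $k$, and the second is uniform for $x_{n,k}$ in any bounded interval.
\end{corollary}

So the Betti numbers are eventually strictly log-concave within any fixed number of standard deviations from the middle. They are not log-concave in general, see Remark~\ref{rem:notlc}. Central log-concavity was derived from refined local limit theorems in other settings in~\cite{CJZ,CK}.

\medskip

We close with a word on the methods. For Theorem~\ref{thm:fourier}, either the variance is spread over many coordinates or a few coordinates carry much of it. In the first case, conditioning on a parabolic coset produces many independent blocks, and each contracts the characteristic function by a fixed factor. In the second case we move one coordinate and freeze the others. Lemma~\ref{lem:degree} then uses several independent copies of this coordinate, as in the decoupling method of~\cite{CTV}. The splitting into large and small coordinates in the proof of Theorem~\ref{thm:laws} follows the idea of Bhattacharya, Das, Mukherjee and Mukherjee~\cite{BDMM}, who describe all limits of quadratic forms with coefficients in $\{0,1\}$.

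We do not determine which parameters in~\eqref{eq:Z} actually occur. In particular, we leave open whether the hypothesis of Corollary~\ref{cor:normal} is necessary.
\begin{center}
\emph{Does asymptotic normality force $|\rho|_\infty=o(\sigma)$?}
\end{center}

\section{Random inversions as signed sums}\label{sec:random}

We use the following standard moment bound throughout. Here $\|\cdot\|_q$ is the $L^q$-norm.

\begin{lemma}\label{lem:moment}
Let $\xi_1,\xi_2,\dots$ be independent and let $F=\sum_if_i(\xi_i)+\sum_{i<j}g_{ij}(\xi_i,\xi_j)$ be a finite sum. Suppose that each $f_i$ has mean zero and each $g_{ij}$ has mean zero in either argument when the other is fixed. Then for $q\ge2$,
\[
\|F\|_q^2\lesssim_q\sum_i\|f_i\|_\infty^2+\sum_{i<j}\|g_{ij}\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
Burkholder's inequality~\cite{Bu} and Minkowski's inequality give $\|\sum_jd_j\|_q^2\lesssim_q\sum_j\|d_j\|_q^2$ for martingale differences $d_j$. Apply this to $d_j=f_j+\sum_{i<j}g_{ij}$, and then, for fixed $\xi_j$, to the inner sum.
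\end{proof}

Let $U_i=\eps_iT_i$, so that the $U_i$ are independent and uniform on $[-1,1]$. The law of $U=(U_i)$ is invariant under the classical factors of $W$. The element $w$ that moves $U$ into the fundamental chamber is therefore uniform in their product, and $w(\beta)\in\Phi^-$ if and only if $\langle\beta,U\rangle<0$. We use this realization from now on.

The exceptional components contribute independent summands, whose laws come from a finite list. If such a component meets $\Psi$, its summand takes two consecutive values with positive probability, as one sees by crossing a wall. It thus has variance $\asymp1$, and its characteristic function has modulus at most $e^{-ct^2}$ on $[0,\pi]$ for an absolute $c>0$. The same holds for each root $\pm e_i\in\Psi_1$ with $\delta_i=0$. All but at most $3m$ roots of $\Psi$ are of these two kinds. Hence, after decreasing $c$,
\begin{equation}\label{eq:isolated}
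\phi_\Psi(t)\le e^{-ct^2|\Psi|}\qquad\text{if } m<|\Psi|/4\text{ and }0\le t\le\pi .
\end{equation}

Put $\gamma=\sum_{\beta\in\Psi_1}\beta$ and $S_{\rm ex}=|\Psi_{\rm ex}|-2\X_{\Psi_{\rm ex}}$.

\begin{proposition}\label{prop:signed}
We have
\begin{equation}\label{eq:signed}
|\Psi|-2\X_\Psi=S_{\rm ex}+\sum_i\eps_iY_i,\qquad Y_i=\gamma_i+\sum_jM_{ij}\one[T_j<T_i].
\end{equation}
Moreover, $\sigma^2\asymp|\Psi|+|\rho|^2$ and $\|\hX_\Psi\|_q\lesssim_q1$ for $q\ge2$. For an oriented graph, $12\sigma^2=m+|\rho|^2$.
\end{proposition}

\begin{proof}
If $\beta$ has support $\{i,j\}$ and $T_j<T_i$, the sign of $\langle\beta,U\rangle$ is $\beta_i\eps_i$. Summing over the roots gives~\eqref{eq:signed}. We rewrite the sum as a Hoeffding decomposition,
\begin{equation}\label{eq:hoeffding}
\sum_i\eps_iY_i=\sum_i(\gamma_i\eps_i+\rho_iU_i)+\sum_{i\ne j}M_{ij}\,\eps_i\big(\one[T_j<T_i]-T_i\big).
\end{equation}
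Each term of the last sum has mean zero in $U_i$ and in $U_j$, and has variance $M_{ij}^2/6$. The terms $(i,j)$ and $(j,i)$ are orthogonal, since only the first is odd in $\eps_i$. By~\eqref{eq:M},
\[
4\sigma^2=\V[S_{\rm ex}]+\frac m3+\sum_i\Big(\gamma_i^2+\gamma_i\rho_i+\frac{\rho_i^2}3\Big).
\]
The form in parentheses is positive definite and $|\gamma|^2=|\Psi_1|$. This proves the claims on the variance. The moment bound follows from Lemma~\ref{lem:moment}.
\end{proof}

Note that the $Y_i$ do not depend on the signs $\eps_j$. This holds in type $A$ as well, although the Weyl group contains no sign changes there.

\medskip

We now decompose $\X_\Psi$ into blocks. This is a probabilistic form of the parabolic decomposition used in~\cite{MS}; for two blocks in type $A$, compare~\cite[Section~2]{CSS}. Fix an integer $K\ge1$ and put $k_i=\lceil KT_i\rceil$ and $\xi_i=(\eps_i,k_i)$. A root $\beta\in\Psi_2$ with support $\{i,j\}$ \Dfn{survives in block $k$} if $k_i=k_j=k$ and $\beta_i\eps_i=-\beta_j\eps_j$. Let $D_k$ be the set of the roots $\beta_i\eps_i(e_i-e_j)$ obtained from all $\beta$ that survive in block $k$. Of two roots with the same support at most one survives, so $D_k$ is an oriented graph.

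\begin{lemma}\label{lem:blocks}
We have $\phi_\Psi(t)\le\E\prod_{k=1}^K\phi_{D_k}(t)$.
\end{lemma}

\begin{proof}
Condition on the exceptional components and on all $\xi_i$. This fixes the sign of $\langle\beta,U\rangle$ for every root that does not survive. For a surviving root, $\langle\beta,U\rangle=\beta_i\eps_i(T_i-T_j)$. The relative orders of the $T_i$ in the different blocks are uniform and independent. So $\X_\Psi$ is conditionally a constant plus a sum of independent variables distributed as the $\X_{D_k}$.
\end{proof}

A root survives in a given block with probability $\theta=1/(2K^2)$. Let $\rho^{(k)}$ be the sum of the roots that survive in block $k$. Up to the signs of its coordinates, it is the vector $\rho$ of $D_k$. Let $\bar\delta_v$ be the degree of $v$ in $D_{k_v}$ and let $\bar\rho_v=\rho^{(k_v)}_v$.

\begin{lemma}\label{lem:conc}
Let $q\ge2$, and let $\rho'$ be obtained from $\rho$ by setting any set of coordinates to zero. For every coordinate $v$ and every block $k$,
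\begin{enumerate}
\item $\|\bar\delta_v-\delta_v/2K\|_q+\|\bar\rho_v-\rho_v/2K\|_q\lesssim_q\sqrt{\delta_v}$,
\item $\big\||D_k|-\theta m\big\|_q\lesssim_q\sqrt{m\delta}$,
\item $\big\|\langle\rho^{(k)},\rho'\rangle-\theta|\rho'|^2\big\|_q\lesssim_q|\rho'|\,\big(|\rho'|_\infty+\sqrt m\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\xi_v$, each root at $v$ survives with probability $1/2K$. Both $\bar\delta_v$ and $\bar\rho_v$ are then sums of at most $\delta_v$ independent bounded variables, one for each neighbour of $v$. This gives (a).

Let $I_\beta$ indicate that $\beta$ survives in block $k$. For $i\in\operatorname{supp}\beta$ we have $\E[I_\beta\mid\xi_i]=\one[k_i=k]/2K$, which does not depend on $\beta$. For real weights $u_\beta$, Lemma~\ref{lem:moment} applied to the Hoeffding decomposition therefore gives
\[
\Big\|\sum_\beta u_\beta(I_\beta-\theta)\Big\|_q^2\lesssim_q\sum_i\Big(\sum_{\beta\,:\,i\in\operatorname{supp}\beta}u_\beta\Big)^2+\sum_\beta u_\beta^2 .
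\]
The choice $u_\beta=1$ gives (b). For (c) take $u_\beta=\langle\beta,\rho'\rangle$. Then $\sum_\beta u_\beta=|\rho'|^2$ and $|u_\beta|\le2|\rho'|_\infty$. The inner sum equals $(\rho'_i)^2+(M^{\mathsf T}\rho')_i$, and $|M^{\mathsf T}\rho'|\le\sqrt{2m}\,|\rho'|$ by~\eqref{eq:M}.
\end{proof}

\section{Local limit theorems}\label{sec:local}

Throughout this section $0<t\le\pi$.

\subsection{Oriented graphs}

For an oriented graph $D$, the statistic $\X_D$ depends only on the relative order of the coordinates. We may thus also take them uniform on $[0,1]$.

\begin{lemma}\label{lem:gap}
There is an absolute $c_0>0$ such that $\phi_D(t)\le1-c_0$ for every oriented graph $D$ with $t\sigma_D\ge1$.
\end{lemma}

\begin{proof}
By Taylor's formula and the fourth moment bound in Proposition~\ref{prop:signed}, there is an absolute $\kappa\in(0,1]$ such that
\begin{equation}\label{eq:taylor}
\phi_D(t)\le1-t^2\sigma_D^2/4\qquad\text{if } t\sigma_D\le\kappa .
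\end{equation}

First let $D$ be a star with center $v$ and $t\sigma_D\ge\kappa/2$, so that $t^2(2\delta_v+\rho_v^2)\ge3\kappa^2$. Given that the coordinate $v$ equals $x\in[0,1]$, the edges contribute independent Bernoulli variables with parameter $x$ or $1-x$. Their sum has variance at most $\delta_v/4$, and its mean is a constant minus $\rho_vx$. This gives the two bounds
\[
\phi_D(t)\le\int_0^1e^{-x(1-x)(1-\cos t)\delta_v}\,dx,\qquad
\phi_D(t)\le\Big|\frac{\sin(t\rho_v/2)}{t\rho_v/2}\Big|+\frac{t\sqrt{\delta_v}}2 .
\]
If $t^2\delta_v$ is below a sufficiently small absolute constant, then $t|\rho_v|\ge\kappa$ and we use the second bound. Otherwise we use the first. In both cases $\phi_D(t)\le1-c_1$ for an absolute $c_1\in(0,1)$.

Put $\eta=\min\{c_1,\kappa\}/2$ and $c_0=\eta^2/4$. We show by induction on the number of vertices that $\phi_D(t)\le1-c_0$ whenever $t\sigma_D\ge\eta$. By~\eqref{eq:taylor} we may assume $t\sigma_D>\kappa$. Conditioning on which coordinate is largest gives $\phi_D\le\max_v\phi_{D-v}$. So we are done if $t\sigma_{D-v}\ge\eta$ for all $v$. Otherwise choose $v$ with $t\sigma_{D-v}<\eta$ and let $D'$ be the star at $v$. Since $\X_D=\X_{D'}+\X_{D-v}$, we have $t\sigma_{D'}\ge\kappa/2$ and
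\[
\phi_D(t)\le\phi_{D'}(t)+t\sigma_{D-v}\le1-c_1/2\le1-c_0 .\qedhere
\]
\end{proof}

The next two lemmas give decay from a single vertex, whatever the rest of the graph is.

\begin{lemma}\label{lem:degree}
For every vertex $v$ of an oriented graph $D$, we have $\phi_D(t)\lesssim(t^2\delta_v)^{-9/10}$.
\end{lemma}

\begin{proof}
Let $F(x)$ be the value of $\prod_{j\ne v}|\cos(tY_j/2)|$ when $T_v=x$. It is a function of the $T_j$ with $j\neq v$. Averaging over the signs in~\eqref{eq:signed} gives $\phi_D(t)\le\E\int_0^1F(x)\,dx$.

Let $x<x'$. If $j$ is a neighbour of $v$ and $x<T_j<x'$, the values of $Y_j$ at $T_v=x$ and $T_v=x'$ differ by one. For every real $y$,
\[
|\cos y\,\cos(y\pm t/2)|\le\tfrac12\big(1+\cos(t/2)\big)=1-\sin^2(t/4).
\]
The number of such neighbours is binomial with parameters $\delta_v$ and $x'-x$. Hence
\[
\E[F(x)F(x')]\le\big(1-(x'-x)\sin^2(t/4)\big)^{\delta_v}\le e^{-ct^2\delta_v(x'-x)}
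\]
for an absolute $c>0$. Now apply Jensen's inequality to the tenth power, and bound all factors by one except those at the smallest and the largest point. This yields
\[
\phi_D(t)^{10}\le\int_{[0,1]^{10}}e^{-ct^2\delta_v(\max x_i-\min x_i)}\,dx\le90\int_0^1h^8e^{-ct^2\delta_vh}\,dh\lesssim(t^2\delta_v)^{-9}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:drift}
For every vertex $v$ of an oriented graph $D$, we have $\phi_D(t)\lesssim(t|\rho_v|)^{-3/5}$.
\end{lemma}

\begin{proof}
We may assume that $y=t|\rho_v|$ is large. If $t^2\delta_v\ge y^{2/3}$, the claim follows from Lemma~\ref{lem:degree}. So let $t^2\delta_v<y^{2/3}$. Then $t\le1$, because $ty\le t^2\delta_v$.

Use the $T_j$ as coordinates and put $Q(x)=\sum_jM_{vj}\one[T_j<x]$. Up to a constant, $\X_D=\X_{D-v}-Q(T_v)$. Conditioning on all coordinates other than $v$ and using the Cauchy--Schwarz inequality, we obtain
\[
\phi_D(t)^2\le\E\Big|\int_0^1e^{\ii tQ(x)}dx\Big|^2=2\operatorname{Re}\int_0^1(1-h)e^{\Lambda(h)}dh,\qquad
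\Lambda(h)=\sum_j\log\big(1+h(e^{\ii tM_{vj}}-1)\big).
\]
The arguments of the logarithms have modulus at most $1$ and real part at least $\cos1$. So, uniformly on $[0,1]$,
\[
|e^\Lambda|\le1,\qquad\Lambda'=\ii t\rho_v+O(y^{2/3}),\qquad\Lambda''=O(y^{2/3}),\qquad|\Lambda'|\ge y/2 .
\]
Two integrations by parts give
\[
\int_0^1(1-h)e^\Lambda dh=-\frac1{\Lambda'(0)}+\Big[\frac{e^\Lambda}{(\Lambda')^2}\Big]_0^1+\int_0^1\Big(\frac{(1-h)\Lambda''}{(\Lambda')^2}+\frac{2\Lambda''}{(\Lambda')^3}\Big)e^\Lambda dh .
\]
The first term has real part $O(y^{-4/3})$, and the other terms have modulus $O(y^{-4/3})$. Hence $\phi_D(t)\lesssim y^{-2/3}$ in this case.
\end{proof}

\subsection{Arbitrary sets of roots}

We begin with the case in which no coordinate is dominant.

\begin{lemma}\label{lem:spread}
Let $0<\eta<1$ and $R\ge1$, and let $\rho'$ be as in Lemma~\ref{lem:conc}. Then $\phi_\Psi(t)\lesssim_{\eta,R}\lambda^{-R}$ in each of the following situations:
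\begin{enumerate}
\item $\lambda=t\sqrt m$ and $\delta\le m\lambda^{-\eta}$,
\item $\lambda=t|\rho'|$ and $|\rho'|_\infty+\sqrt m\le|\rho'|\lambda^{-\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is large in terms of $\eta$ and $R$. Take $K=\lceil\lambda^{\eta/8}\rceil$, so that $\theta\gtrsim\lambda^{-\eta/4}$. Put $F_k=|D_k|$ in situation (a) and $F_k=\langle\rho^{(k)},\rho'\rangle$ in situation (b). Lemma~\ref{lem:conc} gives
\[
\|F_k/\E[F_k]-1\|_q\lesssim_q\lambda^{-\eta/4}.
\]
By Markov's inequality with $q$ large and a union bound, we have $F_k\ge\E[F_k]/2$ for all $k$ outside an event of probability $\lesssim_{\eta,R}\lambda^{-R}$. Outside this event, $|D_k|\ge\theta m/2$ or $|\rho^{(k)}|\ge\theta|\rho'|/2$, respectively. Proposition~\ref{prop:signed} then gives $t\sigma_{D_k}\gtrsim\theta\lambda\gtrsim\lambda^{3/4}$, so $t\sigma_{D_k}\ge1$ for all $k$. By Lemma~\ref{lem:gap}, the product in Lemma~\ref{lem:blocks} is at most $(1-c_0)^K\lesssim_{\eta,R}\lambda^{-R}$.
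\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Since $\phi_\Psi\le1$, we may assume in each part that the quantity $\lambda$ defined there is large.

\smallskip
\noindent(a) By~\eqref{eq:isolated} we may assume $m\ge|\Psi|/4$. Put $\lambda=t\sqrt m$. If $\delta\le m\lambda^{-2/9}$, apply Lemma~\ref{lem:spread}(a). Otherwise some coordinate $v$ satisfies $t^2\delta_v\ge\lambda^{16/9}$. Take $K=1$. By Lemma~\ref{lem:conc}(a), we have $\bar\delta_v\ge\delta_v/4$ outside an event of probability $\lesssim1/\delta_v\lesssim\lambda^{-16/9}$. Lemmas~\ref{lem:blocks} and~\ref{lem:degree} give $\phi_\Psi(t)\lesssim\lambda^{-8/5}$.

\smallskip
\noindent(b) and (c). Let $\ell=1$ for (b) and $\ell=3$ for (c). Obtain $\rho'$ from $\rho$ by setting its $\ell-1$ coordinates of largest absolute value to zero, and put $\lambda=t(|\Psi|+|\rho'|^2)^{1/2}$. Thus $\lambda\asymp t\sigma$ in (b) and $\lambda=t\tau$ in (c).

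If $t^2|\Psi|\ge\lambda^{4/3}$, part (a) gives $\phi_\Psi(t)\lesssim\lambda^{-16/15}$, which suffices. So assume that $t^2|\Psi|<\lambda^{4/3}$. Then
\[
t\sqrt m\le\lambda^{2/3},\qquad\lambda/2\le t|\rho'|\le\lambda .
\]
If $t|\rho'|_\infty<\lambda^{0.99}$, Lemma~\ref{lem:spread}(b) applies with $\eta=1/200$.

In the remaining case there are $\ell$ coordinates $v$ with $t|\rho_v|\ge\lambda^{0.99}$. Take $K=1$ if $\ell=1$ and $K=\lceil\lambda^{0.3}\rceil$ if $\ell=3$. For each of these coordinates,
\[
K\sqrt{\delta_v}/|\rho_v|\lesssim\lambda^{0.3+2/3-0.99}\le\lambda^{-0.02}.
\]
By Lemma~\ref{lem:conc}(a) with $q=100$, all of them satisfy $|\bar\rho_v|\ge|\rho_v|/4K$ outside an event of probability $\lesssim\lambda^{-2}$. Outside this event, Lemma~\ref{lem:drift} shows that every block containing one of them has
\[
\phi_{D_k}(t)\lesssim(\lambda^{0.99}/K)^{-3/5}.
\]
For $\ell=1$ the right side is $\lambda^{-0.594}$, and (b) follows from Lemma~\ref{lem:blocks}. For $\ell=3$ it is at most $\lambda^{-0.414}$. The three coordinates occupy exactly $j$ blocks with probability $\lesssim K^{j-3}$. Hence
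\[
\phi_\Psi(t)\lesssim\lambda^{-2}+\sum_{j=1}^3\lambda^{-0.3(3-j)-0.414j}\lesssim\lambda^{-1.014}.
\]

\smallskip
\noindent(d) Put $\lambda=t\sigma\le\pi\sigma$. Suppose first that $|\Psi|\ge\sigma^2\lambda^{-\eta}$, so that $t^2|\Psi|\ge\lambda$. By~\eqref{eq:isolated} we may assume $m\ge|\Psi|/4$. Then $t\sqrt m\ge\sqrt\lambda/2$ and $\delta/m\lesssim1/\sigma\lesssim1/(t\sqrt m)$, so Lemma~\ref{lem:spread}(a) applies with exponent $1/2$. If instead $|\Psi|<\sigma^2\lambda^{-\eta}$, then $|\rho|\asymp\sigma$ and $|\rho|_\infty+\sqrt m\lesssim\sigma\lambda^{-\eta/2}$. Now Lemma~\ref{lem:spread}(b) applies with $\rho'=\rho$ and exponent $\eta/3$.
\end{proof}

\subsection{Fourier inversion}

\begin{proof}[Proof of Corollary~\ref{cor:anti}]
We have $\PP[\X_\Psi=k]\le\frac1\pi\int_0^\pi\phi_\Psi$ and $\sum_k\PP[\X_\Psi=k]^2=\frac1\pi\int_0^\pi\phi_\Psi^2$. The upper bounds follow from $\phi_\Psi\le1$ and Theorem~\ref{thm:fourier}(c) and (b). By Chebyshev's inequality, a set of $O(\sigma)$ integers has probability at least $3/4$. The Cauchy--Schwarz inequality then gives the lower bound.
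\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\psi_n$ and $\psi$ be the characteristic functions of $\hX_{\Psi_n}$ and $Z$. Then $\psi_n\to\psi$ pointwise, and $\sigma_n\to\infty$.

\smallskip
\noindent(a) Theorem~\ref{thm:fourier}(b) gives $|\psi_n(u)|\lesssim(1+|u|)^{-0.59}$ for $|u|\le\pi\sigma_n$. So $\psi\in L^2$, and $Z$ has a density $f\in L^2$. Let $f_n$ be the step density with value $\sigma_n\PP[\X_{\Psi_n}=k]$ on the interval of length $1/\sigma_n$ centered at $x_{n,k}$. Its Fourier transform is
\[
\widehat f_n(u)=\psi_n(u)\,\frac{\sin(u/2\sigma_n)}{u/2\sigma_n}.
\]
By dominated convergence, its restriction to $|u|\le\pi\sigma_n$ tends to $\psi$ in $L^2$. Since $|\psi_n|$ has period $2\pi\sigma_n$,
\[
\int_{|u|>\pi\sigma_n}|\widehat f_n(u)|^2du\lesssim\int_{|u|\le\pi\sigma_n}|\psi_n(u)|^2\,\frac{u^2}{\sigma_n^2}\,du\longrightarrow0,
\]
again by dominated convergence. Thus $f_n\to f$ in $L^2$. These are probability densities, so Scheff\'e's lemma gives $\int|f_n-f|\to0$. This integral bounds the sum in~(a).

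\smallskip
\noindent(b) Suppose that $\tau_n/\sigma_n\to0$ along a subsequence. Let $v,v'$ be the two coordinates removed in the definition of $\tau$. By~\eqref{eq:signed} and~\eqref{eq:hoeffding}, the variable $|\Psi|-2\X_\Psi-\rho_vU_v-\rho_{v'}U_{v'}$ has mean zero and variance $\lesssim\tau^2$. Then $Z$ has the excluded form. So $\tau_n/\sigma_n$ is bounded away from zero. By Theorem~\ref{thm:fourier}(c), the functions $\psi_n$ on $[-\pi\sigma_n,\pi\sigma_n]$ are dominated by a fixed multiple of $(1+|u|)^{-1.01}$. Hence $\psi$ is integrable and $f$ can be chosen continuous. The claim follows by dominated convergence from
\begin{equation}\label{eq:inversion}
\sigma_n\PP[\X_{\Psi_n}=k]=\frac1{2\pi}\int_{-\pi\sigma_n}^{\pi\sigma_n}e^{-\ii ux_{n,k}}\psi_n(u)\,du .\qedhere
\end{equation}
\end{proof}

\section{Limit laws}\label{sec:laws}

\begin{proof}[Proof of Theorem~\ref{thm:laws}]
We pass to subsequences freely and add unused coordinates when necessary. By symmetry it suffices to consider~\eqref{eq:signed} divided by $2\sigma$. The term $S_{\rm ex}/2\sigma$ is independent of the rest and converges to a centered Gaussian, possibly zero. This only increases $b$, so we omit it.

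Put $s_i^2=\gamma_i^2+\rho_i^2+\delta_i$ and number the coordinates so that $s_1\ge s_2\ge\cdots$. We have $\sum_is_i^2\lesssim\sigma^2$, and we may assume that $s_j/\sigma\to\bar s_j$ for every $j$. Choose $J_n\to\infty$ so slowly that $J_n=o(\sigma)$ and $\sum_{j\le J_n}|s_j^2/\sigma^2-\bar s_j^2|\to0$. Let $H=\{1,\dots,J_n\}$ and let $L$ be the set of the other coordinates. Then
\begin{equation}\label{eq:hubs}
\omega:=\max_{i\in L}\frac{s_i^2}{\sigma^2}\lesssim\frac1{J_n}\longrightarrow0,\qquad
\lim_{K\to\infty}\limsup_{n\to\infty}\sum_{K<j\le J_n}\frac{s_j^2}{\sigma^2}=0 .
\end{equation}
Define
\[
y_i(x)=\frac1{2\sigma}\Big(\gamma_i+\rho_ix+\sum_jM_{ij}\chi_j(x)\Big).
\]
Then $Y_i/2\sigma=y_i(T_i)$, the function $y_i$ is independent of $T_i$, and $\|y_i(x)\|_4\lesssim s_i/\sigma$ uniformly in $x$.

\smallskip
\noindent\emph{Step 1: the small coordinates give a Gaussian with random variance.}
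Given all $T_i$, the characteristic function of $\sum_i\eps_iy_i(T_i)$ at $u$ is $\prod_i\cos(uy_i(T_i))$. We have $|\cos z-e^{-z^2/2}|\lesssim z^4$ and $\sum_{i\in L}\E[y_i(T_i)^4]\lesssim\omega$. So the product over $L$ may be replaced by $\exp(-\frac{u^2}2\sum_{i\in L}y_i(T_i)^2)$.

Put $\zeta_i=y_i(T_i)^2-\int_0^1y_i^2$. Let $\zeta_i^j$ be the same expression with the term $M_{ij}\chi_j$ removed from $y_i$. Both have mean zero in the variable $T_i$, and $\zeta_i^j$ does not depend on $T_j$. For $i\ne j$ it follows that
\[
|\E[\zeta_i\zeta_j]|=\big|\E[(\zeta_i-\zeta_i^j)(\zeta_j-\zeta_j^i)]\big|\lesssim|M_{ij}M_{ji}|\,s_is_j/\sigma^4 .
\]
Also $\E[\zeta_i^2]\lesssim s_i^4/\sigma^4$. Therefore $\E[(\sum_{i\in L}\zeta_i)^2]\lesssim\omega$, and it remains to find the limit of
\[
Z_n=\sum_{j\in H}\eps_jy_j(T_j)+N\sqrt{V_n},\qquad V_n=\sum_{i\in L}\int_0^1y_i(x)^2dx .
\]

\smallskip
\noindent\emph{Step 2: only a few directions contribute to the fluctuations of $V_n$.}
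Let $A$ be the matrix with rows $(\gamma_i,\rho_i,M_{i1},M_{i2},\dots)/2\sigma$ for $i\in L$. Let $f_1,f_2,\dots$ be an orthonormal eigenbasis of $AA^{\mathsf T}$ with eigenvalues $\mu_1\ge\mu_2\ge\cdots$. Then $\sum_k\mu_k\lesssim1$, and so $\mu_k\lesssim1/k$. Write $f_k^{\mathsf T}A=(p_{n,k},p'_{n,k},r_{n,k1},r_{n,k2},\dots)$. Changing basis gives
\[
V_n=\sum_k\int_0^1g_k(x)^2dx,\qquad g_k(x)=p_{n,k}+p'_{n,k}x+\sum_jr_{n,kj}\chi_j(x).
\]
The vectors $f_k^{\mathsf T}A$ are orthogonal with squared norms $\mu_k$. So $\sum_{k>K}g_k(x)^2$ is a quadratic form in $(1,x,\chi_1(x),\chi_2(x),\dots)$ whose matrix has squared Frobenius norm $\sum_{k>K}\mu_k^2\lesssim1/K$. By Lemma~\ref{lem:moment} its variance is $\lesssim1/K$, uniformly in $x$. Hence $\sum_{k>K}\int g_k^2$ differs from its mean $v_{n,K}$ by $O(K^{-1/2})$ in $L^2$.

Obtain $Z_n^K$ from $Z_n$ by three changes. Keep only the terms $j\le K$ of the first sum, replace $\sum_{k>K}\int g_k^2$ by $v_{n,K}$, and delete the terms with $K<j\le J_n$ from $g_1,\dots,g_K$. We have $\sum_kr_{n,kj}^2\lesssim s_j^2/\sigma^2$ and $(\sqrt V-\sqrt{V'})^2\le|V-V'|$. Together with~\eqref{eq:hubs}, this gives
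\begin{equation}\label{eq:trunc}
\lim_{K\to\infty}\limsup_{n\to\infty}\E[(Z_n-Z_n^K)^2]=0 .
\end{equation}

\smallskip
\noindent\emph{Step 3: passage to the limit.}
By a diagonal argument we may assume that, for all fixed indices,
\[
\rho_j/2\sigma\to a_j,\qquad p_{n,k}\to p_k,\qquad p'_{n,k}\to p'_k,\qquad r_{n,kj}\to r_{kj},\qquad v_{n,K}\to v_K .
\]
We may also assume that all inner products among the vectors $(M_{ji}/2\sigma)_{i\in L}$ and $(r_{n,ki})_{i\in L}$ converge. Call the limiting Gram matrix $\Sigma$. By Fatou's lemma the limiting arrays are square summable and $\Sigma$ has finite trace. The numbers $v_K$ decrease to a limit $b^2$.

The entries of these vectors are $O(1/\sigma+\sqrt\omega)$. By Lindeberg's theorem, the processes
\[
\frac1{2\sigma}\sum_{i\in L}M_{ji}\chi_i\qquad\text{and}\qquad\sum_{i\in L}r_{n,ki}\chi_i
\]
converge jointly, in finite-dimensional distributions, to a family of bridges $B_j,B'_k$ with matrix $\Sigma$. They are independent of $(\eps_j,T_j)_{j\in H}$. For fixed $j$, the function $y_j(x)$ differs from $\rho_jx/2\sigma$ plus the first process by $O(J_n/\sigma)=o(1)$. The increments of the truncated $g_k$ between $x$ and $x'$ have second moment $\lesssim|x-x'|$. So the integrals in $Z_n^K$ are approximated by Riemann sums, uniformly in $n$.

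Conditioning on $(\eps_j,T_j)_{j\le K}$, we conclude that $Z_n^K$ converges in distribution to the variable $Z^K$ obtained from~\eqref{eq:Z} by restricting to $j,k\le K$ and replacing $b^2$ by $v_K$. Square summability gives $Z^K\to Z$ in $L^2$. With~\eqref{eq:trunc}, this proves that $Z_n$ converges in distribution to $Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
It suffices to prove the equivalences along subsequences as constructed above. By Proposition~\ref{prop:signed} all moments converge to those of $Z$. The hypothesis gives $a_j=0$ for all $j$.

\smallskip
\noindent(a) Condition on all $\eps_j$ and $T_j$, and denote conditional moments by a subscript $*$. Then $G=\sum_j\eps_jB_j(T_j)$ is a centered Gaussian. Moreover, $V=b^2+\|h+B'\|^2$ in the Hilbert space $L^2([0,1];\ell^2)$, where $h$ is fixed and $B'=(B'_k)$ is centered and jointly Gaussian with $G$. With $\nu=\E_*[Z^2]$, we have
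\[
\E_*[Z^4]=3\nu^2+6\Cov_*(G^2,V)+3\V_*[V],\qquad\Cov_*(G^2,V)=2\,\|\E_*[GB']\|^2\ge0 .
\]
Since $\E[\nu]=1$, the equality $\E[Z^4]=3$ forces $\nu=1$ and $\V_*[V]=0$ almost surely. Then $Z=G+N\sqrt V$ is conditionally standard Gaussian, and hence standard Gaussian. The converse is clear.

\smallskip
\noindent(b) Now all $\bar s_j$ vanish, and so do all $B_j$ and $r_{kj}$. Thus $Z=N\sqrt V$ and $h$ is deterministic. By the fourth moment, $Z$ is Gaussian if and only if $V$ is constant, that is, if and only if $B'=0$. This in turn means that $|f_k^{\mathsf T}M_L|=o(\sigma)$ for every fixed $k$, where $M_L$ is the restriction of $M$ to $L\times L$. Since
\[
|f_k^{\mathsf T}M_L|\le\|M_L\|\qquad\text{and}\qquad\|M_L\|^2\le\sum_{k\le K}|f_k^{\mathsf T}M_L|^2+4\sigma^2\mu_{K+1},
\]
it is equivalent to $\|M_L\|=o(\sigma)$. Finally, the rows and columns of $M$ indexed by $H$ have Frobenius norm $o(\sigma)$ by~\eqref{eq:hubs}.
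\end{proof}

\appendix
\section{Order ideals}

\begin{lemma}\label{lem:ideal}
Every order ideal $\Psi$ in a root poset satisfies $\delta\lesssim\sigma^{4/5}$.
\end{lemma}

\begin{proof}
Assume $m>0$ and let $h$ be the largest height of a root in $\Psi_2$. Number the coordinates of each classical component by $1,2,\dots$. The root $e_j-e_i$ has height $j-i$, and the height of $e_j+e_i$ lies between $i+j-2$ and $i+j$. So $\delta\le5h$. It remains to show that $\sigma^2\gtrsim h^{5/2}$, and we may assume that $h$ is large.

Choose a root of height $h$ in $\Psi_2$ and work in its component. Since $e_j+e_i\ge e_j-e_2$ for $j\ge3$, this root lies above or equals a root $e_b-e_a$ with $b-a\ge h/3$. Therefore $\Psi$ contains all $e_j-e_i$ with $a\le i<j\le b$.

For $l\ge1$ put $g(l)=\sum_{i>l}\rho_i$, summing over this component. Each root of $\Psi_2$ contributes a nonnegative amount to every $g(l)$, and at most $h$ in total. Hence $\sum_lg(l)\le hm$. At the midpoint $l_0$ of $a$ and $b$ we have $g(l_0)\ge\kappa h^2$ for an absolute $\kappa>0$, and in particular $m\gtrsim h^2$. So there is an $l_1>l_0$ with $l_1-l_0\lesssim m/h$ and $g(l_1)\le\kappa h^2/2$. By the Cauchy--Schwarz inequality,
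\[
\kappa h^2/2\le g(l_0)-g(l_1)\le\sqrt{l_1-l_0}\;|\rho| .
\]
Thus $|\rho|^2\gtrsim h^5/m$, and $\sigma^2\gtrsim m+h^5/m\ge h^{5/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:betti}]
By Lemma~\ref{lem:ideal} and Corollary~\ref{cor:normal}, the limit is standard Gaussian. Let $f$ be its density. The first formula is Theorem~\ref{thm:local}(b).

Write $P_k=\PP[\X_\Psi=k]$ and $x=x_{n,k}$. Put $P'_k=(P_{k+1}-P_{k-1})/2$ and $P''_k=P_{k+1}-2P_k+P_{k-1}$. Taking these differences in~\eqref{eq:inversion} multiplies the integrand by $-\ii\sin(u/\sigma)$ and by $-4\sin^2(u/2\sigma)$, respectively. Theorem~\ref{thm:fourier}(d) applies with $\eta=1/6$ and $R=4$ for large $n$. Dominated convergence gives, uniformly in $k$,
\[
\sigma^2P'_k=f'(x)+o(1),\qquad\sigma^3P''_k=f''(x)+o(1).
\]
Since $(f')^2-ff''=f^2$, we obtain
\[
P_k^2-P_{k-1}P_{k+1}=(P'_k)^2-P_kP''_k-\tfrac14(P''_k)^2=\sigma^{-4}\big(f(x)^2+o(1)\big).
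\]
For bounded $x$, division by $P_k^2$ gives the second formula.
\end{proof}

\begin{remark}\label{rem:notlc}
Let $\Psi$ consist of the roots of height at most two in type $A_{n-1}$. Then $b_0=1$ and $b_2=n-1$, so log-concavity would imply $b_{2k}\le(n-1)^k$ for $k\le3$. But each of the $2^n-n$ permutations with at most one descent has $\X_\Psi\le3$. Hence the Betti numbers are not log-concave for large $n$.
\end{remark}

\end{document}
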